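\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem*{dfn}{Definition}
\newtheorem*{sumthm}{Summarizing Theorem}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\begin{document}

\title{Simple closed geodesics on most Alexandrov surfaces:\\ short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Rouyer and V\^{\i}lcu tells, for each curvature bound and each topology, whether most (in the sense of Baire category) closed Alexandrov surfaces carry simple closed geodesics. We show that one of its cases is false: on a non-empty open set of spheres of curvature at least $1$, every surface has such a geodesic. We give short proofs of all the other cases, and we prove that most of these spheres, taken in the whole space, have no closed geodesic shorter than $\pi$.
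\end{abstract}

{\small Math. Subj. Classification (2020): 53C45, 53C22}

\section{Introduction}

Every closed Riemannian surface carries a simple closed geodesic. On the sphere this is due to L. A. Lusternik and L. G. Schnirelman (see \cite{Gra}); on the other surfaces one takes a shortest non-contractible loop. Throughout, geodesics are counted by their images.

Without smoothness the picture changes: P. Gruber \cite{Gru} proved that most convex surfaces have no closed geodesic at all.

Let $\A(\kappa)$ be the space of compact Alexandrov surfaces without boundary and of curvature at least $\kappa$, with the Gromov--Hausdorff metric. Let $\A(\kappa,\chi)$ consist of those of Euler characteristic $\chi$. These are Baire spaces \cite{IRV}, and \emph{most} means all except those in a set of first category. By scaling, one may take $\kappa\in\{-1,0,1\}$.

The main theorem of J. Rouyer and C. V\^{\i}lcu \cite{RV}, whose arXiv version we follow, makes five assertions. The bounds on length may depend on the surface.

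\begin{itemize}
\item[(a)] Most surfaces in $\A(-1)$ have infinitely many pairwise disjoint simple closed geodesics of bounded length.
\item[(b)] Most surfaces in $\A(\kappa,1)$ have infinitely many simple closed geodesics of bounded length.
\item[(c)] Each surface in $\A(0,0)$ is a union of simple closed geodesics.
\item[(d)] Most surfaces in $\A(0,2)$ have no closed geodesic.
\item[(e)] Most surfaces in $\A(1,2)$ have no simple closed geodesic.
\end{itemize}

\emph{Assertion (e) is false, so the theorem cannot be proved as stated.} We disprove (e) in Section \ref{last}, and we know of no earlier correction. We prove (a) in Section \ref{game}, (b) in Section \ref{sym} and (c) in Section \ref{concl}. In Section \ref{GB}, a single argument gives both (d), which \cite{RV} takes from Gruber's work, and a true version of (e).

One elementary stability lemma serves for (a) and (b), and one local operation on polyhedra serves for (b), (d) and the corrected (e). The surgery on polyhedral disks, the almost-geodesics, the rigidity lemmas and the trigonometric expansions of \cite{RV} are not needed. For (a) we also supply the passage from arbitrarily large finite disjoint families to an infinite one.

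Several ideas come from \cite{RV}: using geodesics that survive perturbation, inserting a band along a geodesic, and exchanging a small triangle for a less curved one. The category argument of Section \ref{GB} follows \cite{Gru} and \cite{RV}, and Lemma \ref{collar} has relatives in \cite[Lemma 18]{RV} and \cite[Lemma 2]{Suk}. Section \ref{last} uses a three-point form of G. D. Birkhoff's minimax \cite{Bir}. It is guided by the principle, familiar from \cite{Pit}, that a minimax curve cannot be shortened in two independent ways.

\section{Preliminaries}

We write $\ell$ for length, $d_H$ and $d_{GH}$ for the Hausdorff and Gromov--Hausdorff distances, and $N_r(X)$ for the closed $r$-neighbourhood of $X$. Metric spaces sharing a compact subspace can be amalgamated along it. In particular, a sequence converging for $d_{GH}$ can be made to converge for $d_H$ inside one compact space. There, by Ascoli's theorem, curves of bounded length subconverge uniformly, and length is lower semi-continuous.

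A \emph{segment} is a shortest path, and a \emph{geodesic} is a curve which is locally a segment. Let $\M_k$ be the model plane of curvature $k$. A \emph{$k$-polyhedron} is a surface of $\A(k)$ glued from finitely many triangles of $\M_k$; its conical points are its \emph{vertices}. We use the following known facts.

\begin{itemize}
\item[(F1)] Riemannian surfaces and $\kappa$-polyhedra are both dense in $\A(\kappa)$ \cite{IRV}. Each $\A(\kappa,\chi)$ is open in $\A(\kappa)$ \cite{Kap}.
\item[(F2)] A closed surface glued from finitely many geodesic polygons of curvature at least $\kappa$, with total angle at most $2\pi$ at each point, belongs to $\A(\kappa)$ (Alexandrov's gluing theorem, see \cite{Pog}).
\item[(F3)] Geodesics do not branch, and they avoid conical points. The ends of a hinge are at most as far apart as the ends of the same hinge in $\M_\kappa$. If $\kappa>0$, perimeters of triangles are at most $2\pi/\sqrt\kappa$. The right derivative of $d(p,\cdot)$ along a segment issuing from $x\ne p$ is $-\cos\alpha$, where $\alpha$ is the least angle it makes with a segment $xp$. Angles between segments are lower semi-continuous under convergence in $\A(\kappa)$. See \cite{BBI,BGP}.
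\item[(F4)] At an interior point $x$ of a segment $T$, the space of directions is a circle of length $2\pi$. Near $x$, the segment $T$ separates the surface into two sides, corresponding to the two half-circles of directions that it bounds. This can be read in a strainer chart at $x$ \cite[\S10.8]{BBI}.
\end{itemize}

\begin{lm}\label{room}
Let $\kappa\in\{0,1\}$, $\chi\in\{1,2\}$ and $\kappa'>\kappa$. The $k$-polyhedra with $\kappa<k<\kappa'$ and with at least one vertex are dense in $\A(\kappa,\chi)$.
\end{lm}

\begin{proof}
The union of the sets $\A(k',\chi)$, $k'>\kappa$, is dense. For $\kappa=1$, shrink the metric slightly. For $\kappa=0$, take a Riemannian metric $g$ of curvature $K\ge0$, with mean value $\bar K>0$, and solve $\Delta\varphi=K-\bar K$. For small $\tau>0$, the metric $e^{2\tau\varphi}g$ has curvature $e^{-2\tau\varphi}((1-\tau)K+\tau\bar K)>0$.

Now approximate $A\in\A(k',\chi)$ by $k$-polyhedra, with $\kappa<k<\min(k',\kappa')$ fixed. Only one surface of $\A(k,\chi)$ has constant curvature $k$, and it is not $A$. So close approximations have vertices.
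\end{proof}

Let $k>\kappa\ge0$. In Fermi coordinates along a closed geodesic of a $k$-polyhedron, the metric is
\begin{equation}\label{fermi}
dt^2+\cos^2(\sqrt k\,t)\,ds^2 .
\end{equation}
Along a unit-speed geodesic of this metric, $y=\sin(\sqrt k\,t)$ solves $y''+ky=0$. Hence, unless $t\equiv0$, \emph{the zeros of $t$ occur at intervals of exactly $\pi/\sqrt k$}.

Take in a $k$-polyhedron $P$ finitely many equilateral triangles of small side $\delta$, with disjoint interiors and containing no vertex. To \emph{flatten} them is to replace each by the equilateral triangle of side $\delta$ in $\M_\kappa$. The angles strictly decrease. So the new surface $P_\delta$ lies in $\A(\kappa)$ by (F2), and the corners of the triangles become conical. We identify $P_\delta$ with $P$ by mapping each triangle radially from its centre, isometrically on its sides. The bi-Lipschitz constant of this identification tends to $1$ as $\delta\to0$.

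Our last tool produces geodesics that survive perturbation. Let $N$ be a compact subset of a surface and $u:N\to\mathbb C\setminus\{0\}$ a continuous map. A rectifiable loop $c$ in $N$ is \emph{odd} if $u\circ c$ has odd winding number. If there are odd loops, there is a shortest one.

\emph{A shortest odd loop contained in the interior of $N$ is a simple closed geodesic.} Indeed, replacing a short arc by a segment keeps the loop odd. A double point would split it into two shorter loops, one of them odd.

\begin{dfn}
A compact set $X\subset A$ is a \emph{well} if, for some compact neighbourhood $N$ of $X$ and some $u$ as above, odd loops exist and all the shortest ones lie in $X$. Their length is called the length of the well.
\end{dfn}

\begin{lm}\label{stable}
Let $X\subset A$ be a well of length $\lambda$, and let $\eta>0$. There is $\e>0$ with the following property. If $A$ and a surface $B$ lie in one metric space and $d_H(A,B)<\e$, then $B$ has a simple closed geodesic of length less than $\lambda+\eta$, at Hausdorff distance less than $\eta$ from a shortest odd loop of $X$.
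\end{lm}

\begin{proof}
Otherwise there are counterexamples $B_n$ converging to $A$ in one compact space $Z$. We may assume that $N=N_r(X)\cap A$ for some $r>0$. Extend $u$ to a continuous map $Z\to\mathbb C$, and put $K_n=N_r(X)\cap B_n$. Limits of points of the sets $K_n$ lie in $N$, so $u$ does not vanish on $K_n$ for large $n$.

Inscribe a fine polygon in a shortest odd loop of $X$, move its vertices to nearest points of $B_n$, and join them by segments. For large $n$ this gives an odd loop in $K_n$ of length at most $\lambda+o(1)$.

Let $c_n$ be a shortest odd loop in $K_n$. A subsequence converges to an odd loop in $N$ of length at most $\lambda$. This limit is a shortest one, so it lies in $X$. Along the subsequence, $c_n$ is therefore eventually interior to $K_n$. It is then a geodesic of the required kind, a contradiction.
\end{proof}

\section{A game argument}\label{game}

\begin{lm}\label{split}
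Let $G$ be a simple closed geodesic of a Riemannian surface $R\in\A(-1)$, and let $\eta>0$. There is $A\in\A(-1)$, lying with $R$ in one metric space, such that $d_H(A,R)<\eta$ and $A$ has disjoint wells $X,Y\subset N_\eta(G)$ of lengths less than $2\ell(G)$ and $\ell(G)$, respectively.
\end{lm}

\begin{proof}
For small $w>0$, put $f(t)=1-w^3\cos(3\pi t/w)$. The metric $dt^2+f(t)^2ds^2$ on $[-w,w]\times\R$ has geodesic boundary and curvature $-f''/f\ge-1$. Take its quotient by
\[
(t,s)\mapsto\bigl(\pm t,\ s+\ell(G)/f(w)\bigr),
\]
with the sign $+$ if $G$ is two-sided and $-$ otherwise. Cut $R$ along $G$ and glue in this band. By (F2) we get a surface $A\in\A(-1)$. As $w\to0$, it converges to $R$ and the band collapses to $G$.

Let $X$ and $Y$ be the circles $t=2w/3$ and $t=0$. Their lengths are as stated. For each of them, let $u$ be the projection of a thin neighbourhood onto it, along the $t$-lines. Every curve has length at least $\int f\,|ds|$, and $f$ has strict local minima at $2w/3$ and $0$. So each circle is the only shortest odd loop in its neighbourhood.
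\end{proof}

\begin{thm}\label{Ta}
Most surfaces in $\A(-1)$ have infinitely many pairwise disjoint simple closed geodesics of bounded length.
\end{thm}

\begin{proof}
In the Banach--Mazur game, two players alternately choose non-empty open sets $U_1\supset V_1\supset U_2\supset V_2\supset\cdots$. A property holds for most elements if the second player can force it to hold on $\bigcap V_n$ \cite[Theorem 8.33]{Kec}. We describe a strategy.

Choose a Riemannian surface in $U_1$ and a simple closed geodesic on it, of length $b$ say. Lemma \ref{split} gives $A_1\in U_1$ with disjoint wells $X_1,Y_1$ of lengths less than $2b$ and $b$.

Suppose that $A_n\in U_n$ has such wells $X_n,Y_n$. Choose $\eta_n>0$ so that the two lengths, increased by $\eta_n$, are still less than $2b$ and $b$, and so that
\[
5\eta_n<\operatorname{dist}(X_n,Y_n),\qquad \eta_n\le\e_{n-1}/2\quad(\text{if }n>1).
\]
Let $\e_n\le\eta_n$ be given by Lemma \ref{stable} for $\eta_n$ and both wells. Play
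\[
V_n=\{B\in U_n: d_{GH}(A_n,B)<\e_n/2\}.
\]
Given $U_{n+1}$, choose a Riemannian surface $R\in U_{n+1}$ and place it so that $d_H(A_n,R)<\e_n/2$. It has a simple closed geodesic of length less than $b$ in $N_{\eta_n}(Y_n)$. Lemma \ref{split} then gives $A_{n+1}\in U_{n+1}$ with disjoint wells of lengths less than $2b$ and $b$, such that
\[
d_H(A_n,A_{n+1})<\e_n/2,\qquad X_{n+1}\cup Y_{n+1}\subset N_{2\eta_n}(Y_n).
\]

Let $A\in\bigcap V_n$. Amalgamate the successive placements into one complete space. There the $A_n$ converge to a copy of $A$, and $d_H(A_n,A)<\e_n$. So $A$ has simple closed geodesics $G_n\subset N_{\eta_n}(X_n)$ of length less than $2b$. For $j>n$, the curve $G_j$ lies within $\eta_j+2\eta_{j-1}+\dots+2\eta_n\le4\eta_n$ of $Y_n$. Hence it is disjoint from $G_n$.
\end{proof}

\section{A symmetry argument}\label{sym}

On a projective plane, we make a shortest non-contractible loop conical at $m$ equally spaced points. Symmetry then provides $m$ wells.

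\begin{thm}\label{Tb}
Most surfaces in $\A(\kappa,1)$ have infinitely many simple closed geodesics of bounded length.
\end{thm}

\begin{proof}
The case $\kappa=-1$ follows from Theorem \ref{Ta}, so let $\kappa\in\{0,1\}$. Fix $m\ge2$. It suffices to find an open dense set of surfaces $A$ having $m$ simple closed geodesics shorter than $3\operatorname{diam}A$.

By Lemma \ref{room}, we may start from a $k$-polyhedron $P$ with $k>\kappa$ and with a vertex. Let $G$ be a shortest non-contractible loop. It is a one-sided simple closed geodesic, of length $L\le2\operatorname{diam}P$.

We have $L<\pi/\sqrt k$. Indeed, a point of $G$ lifts to two points $x',x''$ of the double cover, at distance $L$. If $L\ge\pi/\sqrt k$, the bound on perimeters gives $d(x',v)+d(v,x'')\le L$ for a vertex $v$ of the cover. Then a segment passes through $v$, which is impossible.

A thin closed neighbourhood $M$ of $G$ is the quotient of a strip with metric (\ref{fermi}) by $(t,s)\mapsto(-t,s+L)$. Put $u=e^{2\pi is/L}$. Odd loops of $M$ meet $G$ and are non-contractible in $P$, so their length is at least $L$. One of length $L$ is a geodesic that returns to $G$ before time $\pi/\sqrt k$, so it is $G$. By compactness, there is $\beta>0$ such that odd loops touching $\partial M$ have length at least $L+\beta$.

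The isometry $\tau(t,s)=(t,s+L/m)$ of $M$ has order $2m$, and $\tau^m$ is the reflection in $G$. Take an equilateral triangle of side $\delta$ that meets $G$ only at a corner, and flatten its $2m$ images under the powers of $\tau$. In $P_\delta$, the map $\tau$ is still an isometry of $M$. The loop $G$ still has length $L$, and $m$ conical points divide it into open arcs $I_1,\dots,I_m$. For small $\delta$, odd loops touching $\partial M$ are still longer than $L$. So the shortest odd loops of $M$ are now simple closed geodesics of $P_\delta$, and they avoid the conical points.

Each such loop $c$ meets $G$ exactly once. Otherwise, reflecting one arc of $c$ between two points of $G$ would give a shortest odd loop sharing the other arc with $c$. As geodesics do not branch, $c$ would run along $G$ and hit a conical point.

Let $X_j$ be the union of the shortest odd loops that meet $I_j$, or equivalently its closure. These sets are compact, and they are non-empty because $\tau$ permutes them cyclically. A small neighbourhood of $X_j$ meets $G$ only inside $I_j$, so $X_j$ is a well, of length at most $L$. For $i\ne j$, every shortest odd loop of $X_j$ has a point in the compact set $X_j\cap G$, which is disjoint from $X_i$.

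By Lemma \ref{stable} with $\eta$ small, every surface near $P_\delta$ thus has $m$ distinct simple closed geodesics, shorter than three times its diameter. Since $P_\delta\to P$, the proof is complete.
\end{proof}

\section{A Gauss--Bonnet argument}\label{GB}

Let $k>\kappa\ge0$. A \emph{collar} is a cylinder $(-\rho,\rho)\times\R/L\mathbb Z$ with the metric (\ref{fermi}); its \emph{core} is the circle $t=0$. A \emph{flattened collar} is obtained by flattening one triangle that has a corner on the core and otherwise lies in $t>0$.

\begin{lm}\label{collar}
In a collar, every non-contractible closed geodesic $c$ shorter than $\pi/\sqrt k$ runs along the core. A flattened collar has no such geodesic.
\end{lm}

\begin{proof}
An excursion into $t<0$ has length $\pi/\sqrt k$, so $c$ stays in $t\ge0$. If $c$ touches the core, it is tangent to it and runs along it. In a flattened collar it would then hit a conical point.

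If $c$ misses the core, consider the component of $\{t>0\}\setminus c$ adjacent to the core. It has compact closure and is not simply connected, so its Euler characteristic is at most $0$. But its total curvature is positive, and it is bounded by finitely many geodesic arcs with inner angles at most $\pi$. This contradicts the Gauss--Bonnet formula.
\end{proof}

\begin{thm}\label{Td}
Most surfaces in $\A(0,2)$ have no closed geodesic. Most surfaces in $\A(1,2)$ have no closed geodesic, simple or not, of length less than $\pi$.
\end{thm}

\begin{proof}
Let $\kappa\in\{0,1\}$, $\e>0$ and $0<a<\pi/\sqrt\kappa$, where $\pi/0=\infty$. Say that a closed geodesic has \emph{type} $(\e,a)$ if its length is at most $a$ and all its arcs of length $\e$ are segments. Its length is then at least $2\e$, and the type passes to limits. So the surfaces of $\A(\kappa,2)$ having such a geodesic form a closed set. Countably many types cover all the geodesics in question, so it suffices to show that this set has empty interior.

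By Lemma \ref{room}, start from a $k$-polyhedron $P$ with $k>\kappa$ and $a<\pi/\sqrt k$. For each primitive closed geodesic $G$ of $P$, Fermi coordinates give a local isometry from a collar to $P$. A closed curve uniformly close to an iterate of $G$ lifts to a non-contractible closed curve in this collar. By Lemma \ref{collar} and compactness, the geodesics of type $(\e,a)$ on $P$ are therefore iterates of finitely many primitive ones, $G_1,\dots,G_r$.

Choose on each $G_i$ a point visited only once by $G_i$ and by no other $G_j$. Flatten a triangle of side $\delta$ which has a corner at this point and otherwise lies on one side of $G_i$. For small $\delta$, a fixed thin collar of $G_i$ becomes a flattened collar, mapped to $P_\delta$ by a local isometry.

Suppose that $P_\delta$ has a geodesic of type $(\e,a)$ for arbitrarily small $\delta$. A sequence of these converges to an iterate of some $G_i$, so its terms eventually lift to the flattened collar of $G_i$. This contradicts Lemma \ref{collar}. Hence $P$ is a limit of surfaces without geodesics of type $(\e,a)$.
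\end{proof}

\section{The remaining case}\label{last}

Fix $l\in(\pi/2,2\pi/3)$. Let $\Sigma\in\A(1,2)$ be the spindle with metric $dt^2+\cos^2t\,ds^2$, where $|t|\le\pi/2$ and $s\in\R/3l\mathbb Z$. Its equator has length $3l$. Let $M_0,M_1,M_2$ be the meridians $s=0,l,2l$, each parametrized by the latitude $t$.

On every surface near $\Sigma$, we shall find a closed geodesic by a minimax of the perimeter $F(x,y,z)=d(x,y)+d(y,z)+d(z,x)$.

\begin{lm}\label{model}
i) If $x\in M_i$, $i\neq j$, and $z$ is the equatorial point of $M_j$, then $d(x,z)\le l$, with equality only if $x$ is on the equator.

ii) For $y\in M_1$ and $z\in M_2$, we have $\max_{x\in M_0}F(x,y,z)\ge3l$, with equality exactly when $y$ and $z$ are on the equator.
\end{lm}

\begin{proof}
Identify points with their latitudes. Let $D_\phi(y,z)$ be the distance on the unit sphere between points of latitudes $y,z$ whose longitudes differ by $\phi$. Distances between our meridians are given by $D_l$. Since $\cos D_l(x,0)=\cos x\cos l$ and $\cos l<0$, we get (i).

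For (ii), place $y$ and $z$ on the unit sphere at longitudes $l$ and $-l$. A shortest arc between them meets the meridian of longitude $\pi$. Let $x$ be the antipode of a meeting point. Then
\[
D_l(x,y)+D_l(x,z)=2\pi-D_{2\pi-2l}(y,z).
\]
Moving $z$ along its parallel shows that $D_{2\pi-2l}(y,z)\le D_l(y,z)+(2\pi-3l)\cos z$. So $F(x,y,z)\ge2\pi-(2\pi-3l)\cos z$, and likewise with $\cos y$. This bound exceeds $3l$ unless $y=z=0$, and in that case the maximum is $3l$ by (i).
\end{proof}

The next lemma is a standard kind of comparison for curvature at least $1$, in the spirit of \cite{GS}.

\begin{lm}\label{peak}
Let $T$ be a segment in $A\in\A(1)$, let $p,q\in A$, and put $g=d(p,\cdot)+d(q,\cdot)$.

i) Let $x$ be interior to $T$, with $g(x)>\pi$. Suppose that segments $xp$ and $xq$ make angles $\alpha$ and $\beta$ with one direction of $T$, and that $\alpha+\beta\le\pi$. Then $g\le g(x)$ on the part of $T$ lying in that direction.

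ii) For $w>\pi$, the set $\{v\in T:g(v)\ge w\}$ is connected.
\end{lm}

\begin{proof}
(i) Let $v$ be in that part of $T$. On the unit sphere, draw a great-circle arc $\tilde p\tilde x\tilde q$ whose two parts have lengths $d(p,x)$ and $d(x,q)$. Then $d(\tilde p,\tilde q)=2\pi-g(x)$. Draw $\tilde x\tilde v$ of length $d(x,v)$, making the angle $\beta$ with $\tilde x\tilde q$, hence the angle $\pi-\beta\ge\alpha$ with $\tilde x\tilde p$. By hinge comparison and the bound on perimeters,
\[
g(v)\le d(\tilde p,\tilde v)+d(\tilde q,\tilde v)\le2\pi-d(\tilde p,\tilde q)=g(x).
\]

(ii) Otherwise some $x$ with $\pi<g(x)<w$ lies between two points of the set. By (F4), the sums $\alpha+\beta$ for the two directions of $T$ add up to $2\pi$. So (i) applies to one of them, a contradiction.
\end{proof}

\begin{thm}\label{Te}
Every surface of $\A(1,2)$ close enough to $\Sigma$ has a simple closed geodesic, of length close to $3l$.
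\end{thm}

\begin{proof}
Let $A_n\to\Sigma$. It suffices to treat $A=A_n$ for large $n$; we drop the index, and $o(1)$ refers to $n\to\infty$.

Choose segments $T_0,T_1,T_2$ in $A$ converging uniformly to $M_0,M_1,M_2$, oriented from south to north. They exist by a diagonal argument, since an arc of a meridian that avoids the poles is the only segment between its ends.

On $T_0\times T_1\times T_2$, fix two variables and maximize $F$ over the third. Let $W$ be the least value so obtained, over all three choices of the free variable and all values of the fixed ones. Thus:
\begin{itemize}
\item[$(*)$] any two of the variables can be completed to a triple with $F\ge W$.
\end{itemize}
After renumbering, $W=F(x_0,x_1,x_2)$, where $x_0$ maximizes $F(\cdot,x_1,x_2)$ on $T_0$. By Lemma \ref{model}, $W=3l+o(1)$, each $x_i$ tends to the equatorial point of $M_i$, and
\begin{equation}\label{near}
d(v,x_j)\le l+o(1)\qquad\text{for } v\in T_i,\ i\ne j.
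\end{equation}

By a \emph{triangle} we mean any choice of three segments joining $x_0,x_1,x_2$. It \emph{leans south} at $x_i$ if the angles of its two sides with the southward direction of $T_i$ have sum at most $\pi$. Leaning north is defined likewise.

Put $\delta=(2l-\pi)/3>0$. A point $y\in T_j$ is a \emph{shortcut} at $x_j$ if
\[
d(p,y)+d(y,q)<d(p,x_j)+d(x_j,q)
\]
for some points $p,q$ within $\delta$ of $x_j$, one on each of the two sides at $x_j$. Note that then $0<d(y,x_j)<2\delta$.

\medskip
\emph{Claim. If a triangle leans south at $x_i$, and $j\ne i$, then it has no shortcut north of $x_j$. The same holds with north and south exchanged.}

The proof will not use the special role of $x_0$, so we may take $i=0$ and $j=1$. Suppose that $y$ is a shortcut north of $x_1$, with $p$ on the side $x_0x_1$ and $q$ on the side $x_1x_2$. Let $J$ be the arc of $T_0$ from its southern end $e$ to $x_0$. We have $d(x_0,p)+d(x_0,x_2)\ge2l-\delta-o(1)>\pi$. So, for $u\in J$, the triangle inequality and Lemma \ref{peak}(i) give
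\begin{align*}
F(u,y,x_2)&<d(u,p)+d(u,x_2)+d(p,x_1)+d(x_1,x_2)\\
&\le d(x_0,p)+d(x_0,x_2)+d(p,x_1)+d(x_1,x_2)=W.
\end{align*}
Thus the set
\[
I(u)=\{v\in T_1:F(u,v,x_2)\ge W\}
\]
misses $y$. It is non-empty by $(*)$. It is connected by Lemma \ref{peak}(ii), because $W-d(u,x_2)\ge2l-o(1)>\pi$ by (\ref{near}). Hence $I(u)$ lies either north or south of $y$. Each alternative defines a closed subset of $J$, so the same one holds on all of $J$.

Now $I(x_0)$ contains $x_1$, so it lies south of $y$. On the other hand, $e$ tends to the south pole. So for $v\in T_1$ south of $y$,
\[
F(e,v,x_2)\le\Bigl(\frac\pi2+2\delta\Bigr)+l+\frac\pi2+o(1)=3l-\delta+o(1)<W.
\]
Hence $I(e)$ lies north of $y$. This contradiction proves the Claim.

\medskip
If a triangle does not lean south at $x_j$, its angles there with the northward direction have sum less than $\pi$. The sum of their cosines is then positive, and the first variation formula gives a shortcut north of $x_j$. By the Claim, a triangle leaning south at one vertex therefore leans south at all three.

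Changing one side does not affect the opposite vertex. So, changing the sides one at a time, we see that if one triangle leans south, then all do. The same holds for leaning north.

Since $x_0$ is an interior maximum of $d(\cdot,x_1)+d(\cdot,x_2)$ on $T_0$, the first variation formula provides a triangle leaning south at $x_0$, and also one leaning north. Consequently every triangle leans both ways at every vertex. By the Claim, it has no shortcut at all.

Fix a triangle. Its sides converge to the three equatorial arcs, which are the only segments between their ends. By (F4) and the semi-continuity of angles, the two sides at $x_j$ are almost orthogonal to $T_j$ and almost opposite to each other. So they leave $x_j$ on different sides of $T_j$. If $p$ and $q$ lie on them close enough to $x_j$, a segment $pq$ meets $T_j$ at some point $y$. As $y$ is not a shortcut,
\[
d(p,q)=d(p,y)+d(y,q)\ge d(p,x_j)+d(x_j,q).
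\]
The triangle is therefore a closed geodesic, of length $W$. It is simple, because two segments leaving a point in different directions can meet again only at a common endpoint.
\end{proof}

A non-empty open subset of a Baire space is not of first category. So Theorem \ref{Te} disproves assertion (e).

\section{Conclusions}\label{concl}

It remains to check (c). The universal cover of $A\in\A(0,0)$ contains a line, so it is the Euclidean plane by the splitting theorem \cite[\S10.5]{BBI}. The deck group is generated either by two translations, or by a glide reflection and a translation orthogonal to its axis. In both cases, the lines parallel to a generating translation project to simple closed geodesics that cover $A$.

Together with Theorems \ref{Ta}, \ref{Tb}, \ref{Td} and \ref{Te}, this gives the corrected statement.

\begin{sumthm}
i) In $\A(-1)$, most surfaces have infinitely many pairwise disjoint simple closed geodesics of bounded length.

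ii) In $\A(0,1)$ and in $\A(1,1)$, most surfaces have infinitely many simple closed geodesics of bounded length.

iii) In $\A(0,0)$, simple closed geodesics cover each surface.

iv) In $\A(0,2)$, most surfaces have no closed geodesic.

v) In $\A(1,2)$, most surfaces have no closed geodesic shorter than $\pi$, but the surfaces having a simple closed geodesic form a set with non-empty interior.
\end{sumthm}

\begin{rmk}
In \cite{RV}, assertion (e) rests on Lemma 19, which claims that all simple closed geodesics of length at most $a<2\pi$ can be destroyed by a small perturbation. Its proof computes $\sin\beta$ from
\[
\cos\beta=1-\lambda^2(\e^2/4+\e^3/2)+O(\e^4).
\]
This gives the leading term of $\sin\beta$ only if $\lambda/\e\to\infty$. But $\lambda$ depends on $\e$ through the unknown geodesic, and no lower bound for it is proved.
\end{rmk}

\begin{rmk}
Letting $l$ tend to $\pi/2$ in Theorem \ref{Te} shows that the constant $\pi$ in (v) cannot be replaced by a number larger than $3\pi/2$. We have not determined its best value.
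\end{rmk}

\begin{thebibliography}{99}

\bibitem{Bir} G. D. Birkhoff, \textit{Dynamical systems with two degrees of freedom}, Trans. Amer. Math. Soc. \textbf{18} (1917), 199--300

\bibitem{BBI} D. Burago, Yu. Burago and S. Ivanov, \textsl{A course in metric geometry}, Amer. Math. Soc., 2001

\bibitem{BGP} Yu. Burago, M. Gromov and G. Perel'man, \textit{A. D. Alexandrov spaces with curvature bounded below}, Russ. Math. Surv. \textbf{47} (1992), 1--58

\bibitem{Gra} M. Grayson, \textit{Shortening embedded curves}, Ann. Math. \textbf{129} (1989), 71--111

\bibitem{GS} K. Grove and K. Shiohama, \textit{A generalized sphere theorem}, Ann. Math. \textbf{106} (1977), 201--211

\bibitem{Gru} P. Gruber, \textit{A typical convex surface contains no closed geodesic}, J. Reine Angew. Math. \textbf{416} (1991), 195--205

\bibitem{IRV} J. Itoh, J. Rouyer and C. V\^{\i}lcu, \textit{Moderate smoothness of most Alexandrov surfaces}, arXiv:1308.3862

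\bibitem{Kap} V. Kapovitch, \textit{Perelman's stability theorem}, Surveys in Differential Geometry \textbf{11} (2007), 103--136

\bibitem{Kec} A. Kechris, \textsl{Classical descriptive set theory}, Springer, 1995

\bibitem{Pit} J. Pitts, \textsl{Existence and regularity of minimal surfaces on Riemannian manifolds}, Princeton Univ. Press, 1981

\bibitem{Pog} A. V. Pogorelov, \textsl{Extrinsic geometry of convex surfaces}, Amer. Math. Soc., 1973

\bibitem{RV} J. Rouyer and C. V\^{\i}lcu, \textit{Simple closed geodesics on most Alexandrov surfaces}, arXiv:1311.4873

\bibitem{Suk} D. Sukhorebska, \textit{Simple closed geodesics on regular spherical polyhedra}, arXiv:2408.10782

\end{thebibliography}
\end{document}
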